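# The sharp angle threshold for mean curvature flow of graphs in Fuchsian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lin and Zhang proved that a geodesic graph of height at most $a$ in a Fuchsian 3-manifold flows by mean curvature to the totally geodesic surface if its angle function is at least $\tanh a$. We show that the optimal threshold is asymptotic to $a^2/(8\sqrt{\log(1/a)})$ as $a\to0$. For every $a>0$ we determine the critical slope up to a universal factor. Sharpness is shown by graphs whose flow becomes singular in finite time; these also disprove a recent claim that no angle condition is needed. We also give explicit sufficient conditions, including one with $\tanh^2a$ in place of $\tanh a$, and we treat all dimensions.

## 1. Introduction

Let $(\Sigma,g_0)$ be a closed connected hyperbolic manifold of dimension $n\ge2$, and let
$$M=\mathbb R\times\Sigma,\qquad \bar g=dr^2+\cosh^2r\,g_0 .$$
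For $n=2$ this is a Fuchsian 3-manifold. A *graph* is a hypersurface $S_0=\{r=u_0\}$ with $u_0\in C^\infty(\Sigma)$. If $\nu$ is its upward unit normal and $D$ is the derivative on $(\Sigma,g_0)$, its angle function is
$$\Theta_0=\langle\nu,\partial_r\rangle=\Big(1+\frac{|Du_0|^2}{\cosh^2u_0}\Big)^{-1/2}.$$

Let $S_t$ be the mean curvature flow $\partial_tF=-H\nu$ starting at $S_0$. We call $S_0$ **good** if the flow exists for all time, remains a graph, and converges to $\{r=0\}$ exponentially in every $C^k$ norm. We call $S_0$ **singular** if its maximal time of smooth existence is finite. Define
$$\theta_{\rm gr}(a)=\sup\{\min\Theta_0:\ |u_0|\le a,\ S_0\text{ is not good}\},$$
$$\theta_{\rm sing}(a)=\sup\{\min\Theta_0:\ |u_0|\le a,\ S_0\text{ is singular}\},$$
with $\sup\emptyset=0$. Both are nondecreasing in $a$, and $\theta_{\rm sing}\le\theta_{\rm gr}$.

### Previous results

Huang, Lin and Zhang [HLZ] proved the following for $n=2$. If $|u_0|\le a$ and $\min\Theta_0\ge\tanh a$, then the flow exists for all time, remains a graph and converges to $\Sigma$. The convergence is smooth if the inequality is strict. Huang, Zhang and Zhou [HZZ] extended this to a class of warped products in all dimensions, with the same condition in our setting. Thus
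$$\theta_{\rm gr}(a)\le\tanh a .$$
To my knowledge this is the best established bound.

Whether graphs in $M$ can become singular is left open in [HLZ, §4]; see also the end of [HZZ]. Loss of the graph property is known in hyperbolic space, by an example of Unterberger (see [BM]). Examples in other warped products appear in the appendices of [Z] and [F].

A July 2026 preprint of Lam and Lin [LL, Theorem 1.1] asserts, for $n=2$ and $|\sigma|<2$, that the flow with normal velocity $-(H-\sigma)$ of *every* graph exists for all time, remains a graph and converges. For $\sigma=0$ this is false, and Proposition 8 below is a short counterexample. The discrepancy arises in [LL, §2.2]. There the identity $u_t=-(H-\sigma)\Theta$, which holds along normal trajectories, is used as the equation for the graph function at a fixed point of $\Sigma$. The graph function actually satisfies $u_t=-(H-\sigma)/\Theta$. The equation studied in [LL] therefore describes a different flow, with normal velocity $-\Theta^2(H-\sigma)$.

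### New results

**Theorem 1 (sharp threshold).** *As $a\to0$, uniformly in $\Sigma$, both $\theta_{\rm gr}(a)$ and $\theta_{\rm sing}(a)$ equal*
$$\big(1+o(1)\big)\,\frac{\sqrt{n-1}}{8}\,\frac{a^2}{\sqrt{\log(1/a)}} .$$

**Theorem 2 (all heights).** *There is $C=C(n)$ such that for every $a>0$, both $\theta=\theta_{\rm gr}(a)$ and $\theta=\theta_{\rm sing}(a)$ satisfy*
$$\frac1C\,\frac{\sinh a\,\tanh a}{\sqrt{\log(2+1/a)}}\ \le\ \frac{\theta}{\sqrt{1-\theta^2}}\ \le\ C\,\frac{\sinh a\,\tanh a}{\sqrt{\log(2+1/a)}} .$$
*In particular, every Fuchsian manifold contains singular graphs of arbitrarily small height.*

**Theorem 3 (explicit criteria).** *A graph is good if one of the following conditions holds on all of $\Sigma$.*

- **(a)** $\Theta_0>\tanh|u_0|$. *This holds, with no restriction on the height, whenever $|Du_0|\le1$.*
- **(b)** $\Theta_0>\sqrt{\tfrac{n-1}{2}}\ \sinh^2u_0/\cosh u_0$.
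- **(c)** $|u_0|\le a$ *and* $\Theta_0>\sinh a\Big/\sqrt{\tfrac{n+1}{n-1}+\sinh^2a}$.

*In particular, for $n=2$, every graph with $|u_0|\le a$ and $\Theta_0>\tanh^2a$ is good.*

The bound in (c) is strictly smaller than $\tanh a$ for all $a>0$ and all $n$. So it also gives smooth convergence in the equality case of [HLZ].

The positive results come from comparing the angle with functions of height and time, in the spirit of [AC]. The use of a Gaussian in the height follows Colding and Minicozzi [CM]. The singular examples use the classical strategy of pinching a neck between inner and outer barriers [G, An, E]. The main task is to find barriers accurate enough for the two bounds to meet.

## 2. A contact lemma for the angle

Write $m=n-1$ and $\Box=\partial_t-\Delta$, where $\partial_t$ is taken along normal trajectories. The operators $\nabla,\Delta$ are those of $S_t$, and $A$ is its shape operator. Put
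$$z=\sinh r,\qquad \eta=\langle\bar\nabla z,\nu\rangle=\Theta\cosh r .$$
Since $\bar\nabla^2z=z\bar g$, we have
$$\nabla^2z=zg-\eta A,\qquad \nabla\eta=A(\nabla z),\qquad |\nabla z|^2=1+z^2-\eta^2 .$$
The Codazzi equation gives $\Delta\eta=\langle\nabla H,\nabla z\rangle+zH-|A|^2\eta$, as in [HLZ]. Also $\partial_tz=-H\eta$ and $\partial_t\eta=\langle\nabla H,\nabla z\rangle-zH$. Hence
$$\Box z=-nz,\qquad \Box\eta=|A|^2\eta-2zH. \tag{1}$$
By the maximum principle,
$$|z|\le e^{-nt}\max_{S_0}|z|. \tag{2}$$

We use the following standard fact.

**Lemma 4.** *Suppose the flow of a graph exists on $[0,t')$ and $\eta$ has a positive lower bound there. If $t'<\infty$, the flow extends past $t'$ as a graph. If $t'=\infty$, the graph is good.*

*Proof.* The flow is a graph with $u$ and $Du$ bounded. It solves
$$u_t=g^{ij}D_iD_ju-(n+1-\Theta^2)\tanh u,\qquad g=du^2+\cosh^2u\,g_0 .$$
This quasilinear equation is uniformly parabolic. The Hölder gradient estimate and Schauder theory [LSU] bound all derivatives of $u$ uniformly in time, which gives the extension. Exponential convergence in $C^k$ follows from (2) by interpolation. ∎

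For a positive function $\psi(z,t)$, define
$$\mathcal P\psi=(1+z^2-\psi^2)\psi_{zz}+\psi\psi_z^2+(n-2)z\psi_z-\frac{mz^2}{\psi}-\psi_t .$$

**Lemma 5.** *Suppose $\eta-\psi(z,t)$ vanishes at a point of $S_{t_0}$, where $t_0>0$, and is nonnegative nearby for $t\le t_0$. If $\psi$ is smooth near that point and $0<\psi<\sqrt{1+z^2}$ there, then $\mathcal P\psi\le0$ there.*

*Proof.* At the contact point, $\Box(\eta-\psi)\le0$ and $A(\nabla z)=\psi_z\nabla z$. Since $|\nabla z|^2=1+z^2-\psi^2>0$, one principal curvature equals $\psi_z$. Each of the other $m$ principal curvatures $\kappa$ satisfies $\psi\kappa^2-2z\kappa\ge-z^2/\psi$. By (1),
$$\Box\eta\ge\psi\psi_z^2-2z\psi_z-\frac{mz^2}{\psi},\qquad \Box\psi=\psi_t-nz\psi_z-(1+z^2-\psi^2)\psi_{zz}.$$
Subtracting gives $0\ge\Box(\eta-\psi)\ge\mathcal P\psi$. ∎

So the inequality $\eta>\psi$ is preserved if $0<\psi<\sqrt{1+z^2}$ and $\mathcal P\psi>0$ at every possible first contact point.

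## 3. Proof of Theorem 3

**(a)** The hypothesis says $\eta>|z|$ on $S_0$. Choose $\varepsilon\in(0,1)$ such that $\eta>\psi:=\sqrt{z^2+\varepsilon}$ on $S_0$. Then
$$\mathcal P\psi=\varepsilon(1-\varepsilon)\psi^{-3}>0 .$$
So $\eta>\sqrt\varepsilon$ as long as the flow exists, and Lemma 4 applies. The hypothesis is equivalent to $|Du_0|\tanh|u_0|<1$, so it holds when $|Du_0|\le1$.

**(b)** Let $c=\sqrt{m/2}$ and $Z=\max_{S_0}|z|$. The hypothesis says $\eta>cz^2$ on $S_0$. Choose $0<\varepsilon<(1+Z^2)^{-1/2}$ such that $\eta>\psi:=\varepsilon+cz^2$ on $S_0$.

The expression $\psi^2-1-z^2$ is a convex function of $z^2$. It is negative at $z=0$. It is also negative at $|z|=Z$, because $\psi<\eta\le\sqrt{1+z^2}$ on $S_0$. Hence $\psi<\sqrt{1+z^2}<1/\varepsilon$ for $|z|\le Z$. On this range,
$$\mathcal P\psi=2c\Big(mz^2+c^2z^4-\varepsilon^2+\frac\varepsilon\psi\Big)>0 .$$
By (2) and Lemma 5, $\eta>\varepsilon$ as long as the flow exists, and Lemma 4 applies.

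**(c)** Let $k=(n+1)/m$. Choose $\zeta_0>\sinh^2a$ with $\min\Theta_0^2>\zeta_0/(k+\zeta_0)$, and put
$$\zeta=\zeta_0e^{-2nt},\qquad \phi=\frac{\zeta}{k+\zeta},\qquad \psi=\sqrt{\phi\,(1+z^2)} .$$
Then $\phi'=-2n\phi(1-\phi)$, and
$$\psi\,\mathcal P\psi=(1-\phi)\big[\phi-(\phi+m)z^2+n\phi(1+z^2)\big]=m(1-\phi)^2(\zeta-z^2).$$
This is positive on $S_t$ by (2). Hence $\eta>\sqrt\phi$, and the flow exists for all time as a graph. For large $t$ we have $\sqrt\phi>\sqrt{m/2}\,\zeta>\sqrt{m/2}\,z^2$, so (b) applies to $S_t$.

Finally, let $n=2$ and $\Theta_0>\tanh^2a$. If $\sinh a\le1$, then $\tanh^2a\ge\sinh^2a/(\sqrt2\cosh a)$, so (b) applies. If $\sinh a\ge1$, then $\tanh^2a\ge\sinh a/\sqrt{3+\sinh^2a}$, so (c) applies. ∎

## 4. The upper bound in Theorem 1

Fix $k\in(1,2)$. In this section, implied constants and the required smallness of $a$ depend only on $n$ and $k$. Put
$$L=\log\frac1a,\qquad \theta=\frac{k^3\sqrt m\,a^2}{8\sqrt L},\qquad b=ka,\qquad t_*=\frac{kb^2}{2L},\qquad \delta=\sqrt{\frac{1-1/k}{3}} .$$
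We show that, for small $a$, every graph with $|u_0|\le a$ and $\Theta_0>\theta$ is good. Letting $k\to1$ then gives the upper bound.

Initially $\eta>\theta$, and at all times $|z|\le\sinh a$. Define
$$G=\theta^2-2mz^2t-\delta^2\theta^2\frac{t}{t_*},\qquad w_\pm=\frac12\exp\Big(-\frac{k(b\mp z)^2}{4t}\Big).$$

**Claim.** *If $t'\le t_*$ and the flow exists with $\eta\ge\delta\theta$ on $[0,t']$, then $\eta^2>G$ and $\eta>w_\pm$ on $(0,t']$.*

*Proof.* Both inequalities hold for small $t>0$.

At a first contact point of $\eta^2$ with $G$ we have $\delta^2\theta^2\le G<1$. For $\psi=\sqrt G$,
$$2\psi\,\mathcal P\psi=(1+z^2-G)\Big(G_{zz}-\frac{G_z^2}{2G}\Big)+\frac{G_z^2}2+(n-2)zG_z+\frac{\delta^2\theta^2}{t_*} .$$
Here $G_z=O(a^3/L)$, $G_{zz}=O(a^2/L)$ and $G_z^2/G=O(a^2/L)$. The last term equals $\delta^2k^3ma^2/32$. So $\mathcal P\psi>0$ for small $a$, contradicting Lemma 5.

At a first contact point of $\eta$ with $w=w_+$ we have $\delta\theta\le w\le\frac12$. Put $d=b-z$, so that $(k-1)a/2\le d\le4a$. Then
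$$\frac{t\,\mathcal Pw}{w}=\big((1+z^2)k^2-k\big)\frac{d^2}{4t}-\frac k2(1+z^2-w^2)+\frac{(n-2)kzd}{2}-\frac{mz^2t}{w^2}.$$
Since $t\le t_*$, the first term is at least a positive constant times $L$. The other terms are $O(1)$, because $a^2t_*/\theta^2=O(1)$. So $\mathcal Pw>0$ for small $a$, again contradicting Lemma 5. The case of $w_-$ is symmetric. ∎

We now improve the assumed bound $\eta\ge\delta\theta$. Consider a point of $S_t$ with $t\le t'$, and let $\tau=k(b-|z|)^2/(8L)$.

- If $t\le\tau$, then $|z|(b-|z|)\le b^2/4$ gives $2mz^2t\le mkb^4/(64L)=\theta^2/k$. Hence $\eta^2>G\ge2\delta^2\theta^2$.
- If $t\ge\tau$, then $\eta>\max w_\pm\ge\frac12e^{-2L}=\frac12a^2>\theta$.

In both cases $\eta>\sqrt2\,\delta\theta$. By continuity and Lemma 4, the flow exists with $\eta\ge\delta\theta$ on all of $[0,t_*]$. At time $t_*$,
$$\eta>\max w_\pm\ge\tfrac12e^{-L/2}=\tfrac12\sqrt a>|z| .$$
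Theorem 3(a) applies to $S_{t_*}$, so $S_0$ is good. ∎

## 5. Tools for the singular examples

### Coordinates

By the Margulis lemma [BP, Chapter D], $\Sigma$ contains an embedded ball of some radius $\iota=\iota(n)>0$. Pass to the universal cover $\mathbb H^{n+1}=\mathbb R\times\mathbb H^n$ of $M$. Let $(\rho,\omega)$ be polar coordinates on $\mathbb H^n$ about a lift of the centre of this ball.

Let $(R,s,\omega)$ be Fermi coordinates about the geodesic $\{\rho=0\}$, which we call the axis. Then
$$\bar g=dR^2+\cosh^2R\,ds^2+\sinh^2R\,d\omega^2 .$$
The coordinates $(x_0,x,z)\in\mathbb R\times\mathbb R^n\times\mathbb R$ of the hyperboloid model are
$$x_0=\cosh r\cosh\rho=\cosh R\cosh s,\qquad x=\cosh r\sinh\rho\ \omega=\sinh R\ \omega,$$
$$z=\sinh r=\cosh R\sinh s .$$
In particular, $\rho\le R$ and
$$\tanh\rho=\frac{\tanh R}{\cosh s}. \tag{3}$$
Let $p_\sigma$ be the point of the axis with $s=\sigma$, and put
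$$\ell_\sigma=\cosh\operatorname{dist}(p_\sigma,\cdot)=x_0\cosh\sigma-z\sinh\sigma=\cosh R\cosh(s-\sigma).$$

### The lifted flow

While the flow of a graph is smooth, it remains embedded, whether or not it remains a graph. Its lift $\tilde S_t$ is connected, properly embedded and unbounded. By (2) it lies in a fixed slab $\{|z|\le Z\}$. Let $\Omega_t$ be the component of its complement that contains $\{z<-Z\}$.

Every linear function $\ell$ of $(x_0,x,z)$ satisfies $\bar\nabla^2\ell=\ell\bar g$. Hence
$$\Box\ell=-n\ell. \tag{4}$$
For any point $p$, the function $\cosh\operatorname{dist}(p,\cdot)$ is linear and proper. The minimum principle gives
$$\cosh\operatorname{dist}(p,\tilde S_t)\ge e^{-nt}\cosh\operatorname{dist}(p,\tilde S_0). \tag{5}$$

**Lemma 6.** *Let $W$ be an open set that contains the ray $\{p_\sigma:\sigma\ge s_1\}$ and has bounded intersection with the slab. If the flow is smooth on $[0,t]$ and $p_{s_1}\in\Omega_t$, then $\tilde S_t$ meets $\partial W$.*

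*Proof.* The ray starts in $\Omega_t$ and eventually lies above the slab. So $\tilde S_t$ meets the ray, and hence meets $W$. Since $\tilde S_t$ is unbounded, it is not contained in $W$. Since it is connected, it meets $\partial W$. ∎

Put $y=\frac12|x|^2=\frac12\sinh^2R$. Both $y$ and $s$ are smooth on all of $\mathbb H^{n+1}$.

**Lemma 7.** *Let $v(s,t)$ be smooth. At a point of $\tilde S_t$ where $y=v$ and $\nabla(y-v)=0$, there is $N\in[0,1]$ with $2vN\le v_s^2$ such that*
$$\Box(y-v)=-v_t-m-2nv+\frac{1-N}{1+2v}\,v_{ss}-(1+6v)N. \tag{6}$$

*Proof.* Let $c=1+2y=\cosh^2R$. The functions $x_0\pm z=\sqrt c\,e^{\pm s}$ are linear, so (4) gives
$$\Box\log(x_0\pm z)=-n+|\nabla\log(x_0\pm z)|^2 .$$
Taking the difference and the sum yields
$$\Box s=\frac2c\langle\nabla y,\nabla s\rangle,\qquad \Box y=-nc+c|\nabla s|^2-\frac{|\nabla y|^2}{c}.$$
At the given point $\nabla y=v_s\nabla s$, so
$$\Box(y-v)=-v_t-nc+|\nabla s|^2\Big(c+v_{ss}-\frac{3v_s^2}{c}\Big).$$

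Let $e=\sqrt c\,\bar\nabla s$, a unit vector, and let $N=\langle\nu,e\rangle^2$. Then $|\nabla s|^2=(1-N)/c$. The vector $\bar\nabla y-v_se/\sqrt c$ is a multiple of $\nu$. Moreover $\bar\nabla y\perp e$ and $|\bar\nabla y|^2=2vc$. It follows that $(1-N)v_s^2=2vc^2N$, which gives both assertions. ∎

## 6. Tall singular graphs

**Proposition 8.** *There is a smooth function $h\ge1$ on $\Sigma$, with $\max h$ and $\max|Dh|$ depending only on $n$, such that for every $K\ge1$ the graph given by $\sinh u_0=Kh$ is singular.*

*Proof.* **Construction.** Choose $s_0\ge4$ with $\cosh(s_0-3)\ge\coth\iota$. Define $\rho_1$ by
$$\tanh2\rho_1=\frac1{4\cosh(s_0+3)},$$
so that $2\rho_1<\iota$. Choose $s_1>s_0$ so large that
$$42\sinh s<\cosh(s-s_1)\quad\text{whenever }\cosh s\le\coth\rho_1. \tag{7}$$
Let $h\ge1$ be a smooth function of $\rho$ on the embedded ball, equal to $42e^{s_1}$ for $\rho\le\rho_1$ and to $1$ for $\rho\ge2\rho_1$. Extend it by $1$ to $\Sigma$.

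Put $\xi=e^{nt}/K$. Suppose, for a contradiction, that the flow is smooth up to and including the time when $\xi=41$.

**Step 1: $\tilde S_t$ meets $\{s=s_0\}$ while $\xi\le41$.** We first check that the ball $\{\ell_{s_1}\le42K\}$ lies in $\Omega_0=\{z<Kh\}$. This is clear for points with $s\le0$. At points of the ball with $s>0$,
$$z\le\frac{42K\sinh s}{\cosh(s-s_1)}<42Ke^{s_1},$$
which settles the case $\rho\le\rho_1$. If $\rho\ge\rho_1$, then (3) and (7) give $z<K$.

By (5), $p_{s_1}\in\Omega_t$ while $\xi\le41$. Now apply Lemma 6 with $W=\{s>s_0\}$.

**Step 2: two subsolutions.** Let
$$f_1=|x|-\tfrac14\ell_{s_0},\qquad f_2=|x|-\tfrac12\ell_{s_0},\qquad \mu_i(t)=\max_{\tilde S_t}f_i .$$
Since $|x|\le x_0$ and $\cosh s_0>4$, both functions tend to $-\infty$ at infinity in the slab. So the maxima exist and are locally Lipschitz in $t$.

A maximum cannot lie on the axis. Indeed, as $n\ge2$, through such a point there is a curve in $\tilde S_t$ orthogonal to the axis. Along it, $|x|$ has a convex corner while $\ell_{s_0}$ is smooth.

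Off the axis, $f_i$ is a function of $(R,s)$ with nonzero ambient gradient: $\partial_sf_i=0$ forces $s=s_0$, where $\partial_Rf_i>0$. So at a maximum, $\nu$ lies in the span of $\partial_R$ and $\partial_s$, and therefore $|\nabla\omega|^2=m/|x|^2$. By (4), $\Box|x|=-n|x|-|x|\,|\nabla\omega|^2$. Hence, for almost every $t$,
$$\mu_i'\le-n\mu_i-\frac m{|x|}, \tag{8}$$
where $|x|$ is evaluated at a maximum point of $f_i$.

At a point of $\tilde S_0$ where $f_1>0$, we have $\cosh(s-s_0)<4\tanh R$. Thus $|s-s_0|<3$ and $\tanh R>\frac14$. By (3), $2\rho_1<\rho<\iota$. So $z=K$ and $f_1<\cosh R=K/\sinh s<K$. Therefore $\mu_1(0)\le K$, and (8) gives
$$\mu_2\le\mu_1\le1/\xi .$$

**Step 3: the contradiction.** On $\{s=s_0\}$ we have $f_2=\sinh R-\frac12\cosh R\ge-\frac12$. So $\mu_2\ge-\frac12$ by Step 1. At a maximum point of $f_2$,
$$|x|=2f_1-f_2\le\frac2\xi+\frac12 .$$
Since $m/n\ge\frac12$, (8) yields
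$$\frac{d}{d\xi}(\xi\mu_2)\le-\frac{\xi}{4+\xi}.$$
The right side is negative, and is at most $-\frac34$ for $\xi\ge12$. Initially $\xi\le1$ and $\xi\mu_2\le1$. At $\xi=41$ we obtain
$$41\mu_2\le1-\tfrac34\cdot29<-\tfrac{41}2 .$$
This contradicts $\mu_2\ge-\frac12$. ∎

## 7. The lower bound in Theorem 1

Fix $\varepsilon\in(0,\frac1{10})$. In this section, implied constants and the required smallness of $a$ depend only on $n$ and $\varepsilon$. Put $L=\log(1/a)$ and
$$s_0=\frac a2,\qquad s_1=s_0+\varepsilon a,\qquad d=\Big(\frac12-3\varepsilon\Big)a,\qquad T=\frac{d^2}{4(2+\varepsilon)L},$$
$$\gamma=\frac{\varepsilon^2a^2T}{4},\qquad T_j=T+j\gamma\quad(j=1,2,3,4).$$
We will use that $T\le a^2/(32L)$, that $\gamma$ is comparable to $a^4/L$, and that $T^2=o(\gamma)$.

### 7.1. The initial graph

The example is a truncated cone. Let $\chi$ be a smooth odd function with $0\le\chi'\le1$, with $\chi(q)=q$ for $|q|\le1-\varepsilon/2$, and with $\chi(q)=1$ for $q\ge2$. Put $\rho_0^2=2mT(1+s_0^2)$, and define
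$$u_0=a\,\chi\Big(\frac{1-\rho/\rho_0}{s_0a}\Big)\quad\text{for }\rho<\iota .$$
This equals $a$ near $\rho=0$ and equals $-a$ for $\rho\ge\rho_0(1+a^2)$. Extend it by $-a$ to $\Sigma$.

Then $|u_0|\le a$ and $|Du_0|\le1/(\rho_0s_0)$. Hence
$$\min\Theta_0\ge(1+o(1))\rho_0s_0=(1+o(1))\,\frac{1-6\varepsilon}{\sqrt{1+\varepsilon/2}}\cdot\frac{\sqrt m\,a^2}{8\sqrt L}. \tag{9}$$
Since $\varepsilon$ is arbitrary, it suffices to show that this graph is singular for small $a$.

We first describe it in the coordinates $(y,s)$. In the region
$$\mathcal B=\{R\le a,\ -a/2\le s\le(1-\varepsilon)a\}$$
we have $r=s(1+O(a^2))$, so $|r|<(1-\varepsilon/2)a$. Thus, within $\mathcal B$, the set $\Omega_0$ is given by $\rho<\rho_0(1-s_0r)$, and $\tilde S_0$ by equality. Equivalently, $\Omega_0$ is given by $y<Y$ and $\tilde S_0$ by $y=Y$, where
$$Y=\tfrac12\cosh^2r\,\sinh^2\!\big(\rho_0(1-s_0r)\big)=mT\big(1+(s-s_0)^2\big)+O(T^2). \tag{10}$$
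The last step is a Taylor expansion, using $\rho_0^2=O(T)$ and $a^4=O(T)$. So, measured by distance to the axis, the cone has a shallow neck near $s_0$.

At points of $\tilde S_0$ with $R\le a$ and $s\ge(1-\varepsilon)a$, we have $\rho\le\rho_0(1+a^2)$, and so $y\le mT(1+O(a^2))$. Together with (10), this gives a constant $C_1>0$ such that
$$y\le mT+C_1T\big((s-s_0)^2+T\big)\quad\text{on }\tilde S_0\cap\mathcal C, \tag{11}$$
where $\mathcal C=\{R\le a,\ s\ge-a/2\}$.

Suppose that the flow is smooth on $[0,T_1]$, and let $W=\{R<a,\ s>s_0\}$. We will show that $\tilde S_{T_1}$ misses $\partial W$ while $p_{s_1}\in\Omega_{T_1}$. This contradicts Lemma 6.

### 7.2. The neck closes

We have
$$\tilde S_0\subset\{r=-a\}\cup\{R\le2\rho_0\}\cup\{\rho\ge\iota\},$$
and the functions $r,R,\rho$ are 1-Lipschitz. So every point with $R=a$, $s\ge-a/2$ and $r\le a$ is at distance at least $a/4$ from $\tilde S_0$. Since $T_1=o(a^2)$, (2) and (5) show that $\tilde S_t$ misses the side $\{R=a,\ s\ge-a/2\}$ of $\mathcal C$ for $t\le T_1$.

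Let $\Lambda=a/(2T)$ and
$$\bar v=m(T-t)+C_1T\big((s-s_0)^2+T+3t\big)+a^2e^{-\Lambda(s+a/2)+\Lambda^2t}.$$
We claim that $y<\bar v$ on $\tilde S_t\cap\mathcal C$ for $t\le T_1$.

This holds at $t=0$ by (11). It also holds on the bottom $\{s=-a/2\}$ of $\mathcal C$, where $\bar v\ge a^2-m\gamma>\frac12\sinh^2a$. So a first contact point would be interior, and would satisfy $\Box(y-\bar v)\ge0$. But there $\bar v=y\ge0$ and $\bar v_{ss}>0$, so (6) gives
$$\Box(y-\bar v)\le-\bar v_t-m+\bar v_{ss}=-C_1T<0 .$$
This proves the claim.

Since $T_1\le\frac32T$, we have $-\Lambda a+\Lambda^2T_1\le-a^2/(8T)\le-4L$. Hence
$$\bar v(s_0,T_1)\le-m\gamma+O(T^2)+a^6<0 .$$
As $y\ge0$, the hypersurface $\tilde S_{T_1}$ misses $\{R\le a,\ s=s_0\}$. Therefore it misses $\partial W$.

### 7.3. The point $p_{s_1}$ survives

Put $C_2=2(2n+6)(m+2)+5$ and $m'=m+C_2T$.

**Lemma 9.** *The following holds for small $a$. Let $0\le t'<t''<T_*\le2T$, let $b,\lambda>0$, and let $\beta\ge0$ satisfy*
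$$2\beta b\le T_*-t'',\qquad \beta^2\le T(T_*-t''). \tag{12}$$
*For $t\in[t',t'']$ put*
$$w=m'(T_*-t)+\beta(s-s_1),\qquad \varphi=a^2\Big(\frac{T_*-t'}{T_*-t}\Big)^4e^{\lambda^2(t-t')-\lambda b}\cosh\big(\lambda(s-s_1)\big),$$
$$E_t=\{|s-s_1|\le b,\ y\le w-\varphi\}.$$
*If the flow is smooth up to time $t''$ and $E_{t'}\subset\Omega_{t'}$, then $E_{t''}\subset\Omega_{t''}$.*

*Proof.* Let $v=w-\varphi$. The sets $E_t$ are compact and decrease with $t$. So it suffices to show that $\tilde S_t$ never meets $E_t$.

For $|s-s_1|\le b$, (12) gives
$$\tfrac12(T_*-t)\le w\le2(m+2)T .$$
At $|s-s_1|=b$ we have $\varphi\ge a^2/2>w$. So a first contact point has $|s-s_1|<b$. At that point $v=y\ge0$, $\nabla(y-v)=0$ and $\Box(y-v)\le0$.

Since $v_{ss}=-\lambda^2\varphi$, (6) gives
$$\Box(y-v)\ge C_2T-(2n+6)v+\frac{4\varphi}{T_*-t}-N(1-\lambda^2\varphi).$$
We claim that
$$N(1-\lambda^2\varphi)\le\frac{2(\varphi+\beta^2)}{w}.$$
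This is clear if $\lambda^2\varphi\ge1$ or $2\varphi\ge w$. Otherwise $2v\ge w$, and Lemma 7 gives
$$Nw\le v_s^2\le2\beta^2+2\lambda^2\varphi^2\le2(\beta^2+\varphi).$$
This proves the claim. Using the bounds on $w$ and (12), we conclude that
$$\Box(y-v)\ge C_2T-2(2n+6)(m+2)T-\frac{4\beta^2}{T_*-t}\ge T>0,$$
a contradiction. ∎

We apply the lemma twice. Put $\hat t=T(1-1/L)$ and $b_2=\varepsilon a/16$.

**First stage.** Take
$$t'=0,\quad t''=\hat t,\quad T_*=T_3,\quad b=\big(\tfrac12-2\varepsilon\big)a,\quad \lambda=\frac d{2T},\quad \beta=2m\varepsilon aT .$$
Condition (12) holds for small $a$, because $T_3-\hat t\ge T/L$.

We have $E_0\subset\mathcal B$, since $s_1+b=(1-\varepsilon)a$, $s_1-b>0$, and $y=O(T)=o(a^2)$ on $E_0$. The tangent line at $s_1$ to the parabola in (10) is $mT_4+\beta(s-s_1)$. So on $E_0$,
$$Y\ge mT_4+\beta(s-s_1)-O(T^2)>m'T_3+\beta(s-s_1)\ge y,$$
where we used $T^2=o(\gamma)$. Hence $E_0\subset\Omega_0$, and Lemma 9 gives $E_{\hat t}\subset\Omega_{\hat t}$.

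Now let $|s-s_1|\le b_2$. Then $\beta|s-s_1|\le m\gamma/2$. Also $b-b_2\ge d$, so
$$\varphi(s,\hat t)\le16a^2L^4e^{\lambda^2T-\lambda d}=16a^2L^4e^{-d^2/(4T)}=16L^4a^{4+\varepsilon}=o(\gamma).$$
It follows that
$$\{|s-s_1|\le b_2,\ y\le m'(T_2-\hat t)\}\subset\Omega_{\hat t}. \tag{13}$$

**Second stage.** Take
$$t'=\hat t,\quad t''=T_1,\quad T_*=T_2,\quad b=b_2,\quad \lambda=L^{3/2}/a,\quad \beta=0 .$$
The initial inclusion follows from (13). We have $T_1-\hat t=O(a^2/L^2)$ and $(T_2-\hat t)/(T_2-T_1)=O(a^{-2})$. Therefore
$$\varphi(s_1,T_1)\le a^2\exp\Big(O(L)-\frac{\varepsilon L^{3/2}}{16}\Big)=o(\gamma),$$
while $w(s_1,T_1)=m'\gamma$. So $p_{s_1}\in E_{T_1}\subset\Omega_{T_1}$.

Together with §7.2, this contradicts Lemma 6. The graph is therefore singular, and (9) gives the lower bound for $\theta_{\rm sing}$. With Section 4 and $\theta_{\rm sing}\le\theta_{\rm gr}$, this proves Theorem 1. ∎

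## 8. Proof of Theorem 2

Write $J(\theta)=\theta/\sqrt{1-\theta^2}$. For $a\le a_1(n)$, with $a_1(n)$ small, the assertion follows from Theorem 1.

For every $a$, Theorem 3(c) gives
$$J(\theta_{\rm gr}(a))\le\sqrt{\frac{n-1}{n+1}}\,\sinh a .$$
This is the required upper bound for $a\ge a_1$.

For the lower bound, let $h$ be as in Proposition 8, and define $a_2=a_2(n)$ by $\sinh a_2=\max h$. For $a\ge a_2$, take $K=\sinh a/\max h$. The resulting singular graph has $|u_0|\le a$, and
$$\sqrt{\Theta_0^{-2}-1}=\frac{|Du_0|}{\cosh u_0}=\frac{K|Dh|}{1+K^2h^2}\le\frac{\max h\cdot\max|Dh|}{\sinh a}.$$
Hence $J(\theta_{\rm sing}(a))\ge\sinh a/C(n)$ for $a\ge a_2$. For $a_1\le a\le a_2$, the lower bound follows from $\theta_{\rm sing}(a)\ge\theta_{\rm sing}(a_1)$. ∎

We have not determined the sharp constant as $a\to\infty$, nor whether $\theta_{\rm gr}(a)=\theta_{\rm sing}(a)$ for each fixed $a$.
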